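\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\di}{\mathrm{div}\,}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}
\title{Convergence of viscous flow around small rigid bodies to the Navier--Stokes and Euler equations: indifference to boundary layers and collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ rigid bodies of size $\eps$ which move freely in a viscous incompressible fluid, with the no-slip condition on their surfaces. The bodies may cluster and collide. Our main result is that, in three dimensions, the velocity converges along subsequences to a weak solution of the Navier--Stokes equations whenever $N\eps\to0$, however the bodies are placed and however heavy they are. An example shows that this condition is sharp. Earlier results of this kind allowed only logarithmically many bodies. We also let the viscosity $\nu$ tend to zero. For a fixed number of bodies of vanishing mass, in two or three dimensions, the velocity converges to the smooth solution of the Euler equations with no relation between $\nu$ and $\eps$, so the Reynolds number of the bodies may be arbitrarily large. For many bodies in three dimensions the same holds if $N\eps/\nu$ is small.
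\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be the whole space or a smooth bounded domain. It contains $N$ rigid bodies $S_1(t),\dots,S_N(t)$, surrounded by a fluid of density $1$ and viscosity $\nu>0$. The body $S_i$ has constant density $\varrho_i$, mass $m_i$, center of mass $h_i$, inertia tensor $I_i$ and angular velocity $\omega_i$. With $\widehat n$ the normal pointing out of $S_i$, and $Du$ the symmetric gradient, the motion is governed by
\begin{equation}\label{fsi}
\left\{\begin{array}{ll}
\p_tu+u\cdot\nabla u=\nu\Delta u-\nabla p,\quad \di u=0 &\mbox{in } \Omega\setminus\bigcup_iS_i(t),\\[2mm]
u=h_i'+\omega_i\times(x-h_i) &\mbox{on } S_i(t),\\[2mm]
m_ih_i''=\int_{\p S_i}(2\nu Du-p\,\mathrm{Id})\widehat n, &\\[2mm]
(I_i\omega_i)'=\int_{\p S_i}(x-h_i)\times(2\nu Du-p\,\mathrm{Id})\widehat n, &\\[2mm]
u=0 &\mbox{on } \p\Omega,\\[2mm]
u(0)=u_0^\eps &\mbox{in } \Omega.
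\end{array}\right.
\end{equation}
Global weak solutions were constructed by Serre \cite{Serre} for one body in the whole space. For several smooth bodies in a bounded domain, regardless of collisions, they are due to San Mart\'{\i}n, Starovoitov and Tucsnak \cite{SST} when $d=2$ and to Feireisl \cite{Fe} when $d=3$.

Throughout the article the bodies are compact connected sets, $0<\eps\le1$, and, for a fixed $\kappa\in(0,1]$,
\begin{equation}\label{bodies}
\mathrm{diam}\,S_i\le\eps,\qquad |S_i|\ge\kappa\eps^d,\qquad \varrho_i\ge\kappa .
\end{equation}
The number, shapes, densities and positions of the bodies may all depend on $\eps$. We ask when the bodies can be ignored, that is, when $u$ converges as $\eps\to0$ to a solution of
\begin{equation}\label{ns}
\left\{\begin{array}{ll}
\p_t\bar u+\bar u\cdot\nabla\bar u=\nu\Delta\bar u-\nabla\bar p,\quad \di\bar u=0 &\mbox{in } \Omega\times(0,T),\\[2mm]
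\bar u=0 &\mbox{on } \p\Omega\times(0,T),\\[2mm]
\bar u(0)=u_0 &\mbox{in } \Omega.
\end{array}\right.
\end{equation}
For $\Omega=\R^d$ we also let $\nu\to0$. The expected limit is then the Euler system, which is \eqref{ns} with $\nu=0$.

Our main results are stated and proved in section 4. Theorem \ref{thNS} says that, for $d=3$ and fixed $\nu$, the bodies can be ignored as soon as
\begin{equation}\label{sharp}
N\eps\to0 .
\end{equation}
In section 5 we show that this fails if $N\eps$ is a positive constant, no matter how small. Theorem \ref{thEuler} gives convergence to the Euler equations. For a fixed number of bodies of vanishing mass it needs no relation between $\nu$ and $\eps$.

Our starting point is the work of Lopes Filho, Nussenzveig Lopes, Titi and Zang \cite{LNTZ} on the Euler-$\alpha$ equations with no-slip walls. They use Kato's argument \cite{Kato}, in which the limit flow is corrected near the boundary by cutting off its stream function. For the Navier--Stokes equations this argument yields only a criterion for convergence. They observed that it becomes unconditional when the errors created by the corrector are controlled by bounds which the system itself propagates, and that the boundary layer then never has to be described. We carry this idea over to \eqref{fsi}. Here the dangerous error comes from the motion of the corrector, which has to follow the bodies. We arrange for it to be controlled by the kinetic energy of the bodies when they are few, and by the dissipation when they are many.

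For fixed, periodically placed obstacles in three dimensions, Allaire \cite{Al} showed that \eqref{sharp} is the threshold: a Brinkman friction term appears when $N\eps$ is of order one. Random obstacles, which may cluster, were treated by Giunti and H\"ofer \cite{GH}. Moving bodies are harder, because their positions are unknowns of the problem. A single small body was shown to be negligible by Lacave and Takahashi \cite{LT}, He and Iftimie \cite{HI}, and He and Su \cite{HS}, under various assumptions. Feireisl, Roy and Zarnescu \cite{FRZ} treated several bodies, with collisions, in two and three dimensions. Their constants grow exponentially with $N$, which restricts the number of bodies to the order of $|\log\eps|$. To our knowledge this was the best result for \eqref{fsi} without a separation hypothesis. In the opposite direction, Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} found that very heavy bodies produce the Brinkman term at the critical scaling. Theorem \ref{thNS} closes the gap between $|\log\eps|$ and $1/\eps$. Larger clouds have been studied for well separated particles in Stokes flow without inertia, see for instance \cite{Ho}.

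Less is known when $\nu\to0$. For a moving body of fixed size there is a Kato-type criterion, due to Sueur \cite{Su}. For a fixed small obstacle, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} proved convergence to the Euler equations when $\eps/\nu$ is small; see \cite{LM} for many obstacles. Recently You \cite{You} obtained the Euler limit for one small moving body in $\R^3$ whose density grows like $\eps^{-a}$ with $1<a<3$. The range $0\le a\le1$, which includes a body made of a fixed material, was left there as an open problem. Theorem \ref{thEuler} settles it.

The rest of the article has four sections. Section 2 recalls the notion of weak solution and the relative energy inequality. In section 3 we construct two correctors. The second one, which works for any number of bodies in any position, is the main new tool. Section 4 contains the convergence theorems. In section 5 we construct admissible initial data, prove that \eqref{sharp} is sharp, and list some questions.

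\section{Notations and preliminaries}

We write $\|\cdot\|$ for the $L^2$-norm, $\|\cdot\|_\infty$ for the supremum of the Euclidean norm, and $B(x,r)$ for an open ball. The spaces $H$ and $V$ are the closures, in $L^2$ and in $H^1$, of the smooth divergence-free fields with compact support in $\Omega$. Fields are extended by zero outside $\Omega$. For $\xi=(\xi_1,\dots,\xi_N)\in(\R^d)^N$ we set $|\xi|_6=(\sum_i|\xi_i|^6)^{1/6}$. We fix a smooth function $\chi:\R^d\to[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$.

The letter $K$ denotes constants which do not depend on $\eps$, $\nu$, $N$ or the bodies, unless we say otherwise. They may depend on $\kappa$.

Let $\rho(t,x)$ equal $\varrho_i$ on $S_i(t)$ and $1$ in the fluid, and put $\rho_0=\rho(0)$. Let $u_0^\eps\in H$ be a rigid velocity on each $S_i(0)$. As in \cite{Fe,FRZ}, a \emph{weak solution} of \eqref{fsi} consists of a field $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and of Lipschitz rigid motions $t\mapsto S_i(t)\subset\overline\Omega$ with the following three properties.
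\begin{enumerate}
\item The bodies overlap only in null sets and, for almost every $t$, the field $u(t)$ agrees on $S_i(t)$ with the velocity of that body.
\item For every divergence-free $\varphi\in C_c^\infty([0,T)\times\Omega)$ such that $D\varphi=0$ in a neighborhood of $\{(t,x):x\in\bigcup_iS_i(t)\}$,
\begin{equation}\label{weak}
\int_0^T\!\!\int\big[\rho u\cdot(\p_t\varphi+u\cdot\nabla\varphi)-\nu\nabla u:\nabla\varphi\big]\dif x\dif t=-\int\rho_0u_0^\eps\cdot\varphi(0)\dif x .
\end{equation}
\item For almost every $t$,
\begin{equation}\label{energy}
\frac12\int\rho|u|^2(t)\dif x+\nu\int_0^t\|\nabla u\|^2\dif s\le\frac12\int\rho_0|u_0^\eps|^2\dif x .
\end{equation}
\end{enumerate}
Our results apply to every weak solution.

We put $h=(h_1,\dots,h_N)$. The body $S_i$ lies within distance $\eps$ of $h_i$, and $h_i'$ is the mean of $u$ over $S_i$. For $d=3$, the H\"older and Sobolev inequalities therefore give
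\begin{equation}\label{speed}
|h'(t)|_6\le(\kappa\eps^3)^{-1/6}\|u(t)\|_{L^6}\le K\eps^{-1/2}\|\nabla u(t)\| .
\end{equation}

\begin{Lemma}\label{lemtest}
Let $u$ be a weak solution. Let $U\in L^\infty(0,T;V)$ satisfy $\p_tU\in L^2(0,T;H)$, and $\nabla U(t)=0$ in each ball $B(h_i(t),2\eps)$. If $\Omega$ is bounded, assume that $U$ vanishes outside a fixed compact subset of $\Omega$. Then, for almost every $t$,
\begin{equation}\label{tested}
\int\rho u\cdot U(t)\dif x-\int\rho_0u_0^\eps\cdot U(0)\dif x=\int_0^t\!\!\int\big[\rho u\cdot(\p_sU+u\cdot\nabla U)-\nu\nabla u:\nabla U\big]\dif x\dif s .
\end{equation}
Moreover, $W=u-U$ and $E=\frac12\int\rho|W|^2\dif x$ satisfy, for almost every $t$,
\begin{equation}\label{rel}
E(t)+\frac\nu2\int_0^t\|\nabla W\|^2\dif s\le E(0)+\frac\nu2\int_0^t\|\nabla U\|^2\dif s-\int_0^t\!\!\int\rho W\cdot(\p_sU+u\cdot\nabla U)\dif x\dif s .
\end{equation}
\end{Lemma}

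\begin{proof}
If $\Omega=\R^d$, cut $U$ off outside a large ball and restore the divergence with Bogovskii's operator on an annulus (see \cite[Chapter III]{Ga}). Then mollify in space and time. Since $h$ is continuous, the resulting field has zero gradient in a neighborhood of the bodies. Multiplied by a cut-off function of time, it can be used in \eqref{weak}. We may remove the approximations because $u\in L^2(0,T;L^4\cap H^1)$, and \eqref{tested} follows.

The field $U(t)$ is constant on each body and $\di u=0$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\int\rho|U|^2\dif x=\int\rho U\cdot(\p_tU+u\cdot\nabla U)\dif x .
\]
Integrate this in time, add \eqref{energy} and subtract \eqref{tested}. The viscous terms combine into $\nu\nabla u:\nabla W\ge\frac\nu2|\nabla W|^2-\frac\nu2|\nabla U|^2$, which gives \eqref{rel}.
\end{proof}

\section{Boundary correctors for moving bodies}

We use the following substitute for the stream function. For a field $\psi$, a point $a$, and $y=x-a$, let
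\begin{equation}\label{potential}
A[\psi]_{jl}(x)=\int_0^1\tau^{d-2}\big[y_l\psi_j(a+\tau y)-y_j\psi_l(a+\tau y)\big]\dif\tau .
\end{equation}
This matrix is antisymmetric. If $\psi$ is $C^1$ and divergence-free, then
\[
\sum_l\p_lA[\psi]_{jl}=\int_0^1\p_\tau\big(\tau^{d-1}\psi_j(a+\tau y)\big)\dif\tau=\psi_j(x).
\]

Our first corrector is meant for a fixed number of bodies. It is a composition of correctors of Kato's type with geometrically decreasing widths, a device which we take from \cite{FRZ}. What matters for the inviscid limit is the triangular dependence on $h$ in (i).

\begin{Lemma}\label{lemfew}
For $h\in(\R^d)^N$ let $O_h=\bigcup_iB(h_i,5^N\eps)$. There is a linear operator $\cS_h$ on bounded continuous fields, which preserves the class of divergence-free $C^1$ fields, with the following properties. Here $K$ depends on $N$.
\begin{enumerate}
\item[(i)] $\cS_h\varphi=\varphi$ outside $O_h$. On $B(h_i,2\eps)$ the field $\cS_h\varphi$ is a constant, which does not depend on $h_j$ for $j>i$.
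\item[(ii)] $\|\cS_h\varphi\|_\infty\le K\|\varphi\|_\infty$. If $\varphi$ is $C^1$, then $\cS_h\varphi(x)$ is $C^1$ in $(h,x)$, and
\[
\|\nabla\cS_h\varphi\|_\infty+\|\nabla_h\cS_h\varphi\|_\infty\le K\|\nabla\varphi\|_\infty .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For a center $a$ and a width $\sigma$, put $\chi_a=\chi((\cdot-a)/\sigma)$, $\psi=\varphi-\varphi(a)$ and
\[
\cF_{a,\sigma}\varphi=\varphi-\chi_a\psi-A[\psi]\nabla\chi_a .
\]
If $\varphi$ is $C^1$ and divergence-free, this equals $\varphi-\di(\chi_aA[\psi])$, which is divergence-free. It equals $\varphi(a)$ on $B(a,\sigma)$ and $\varphi$ outside $B(a,2\sigma)$. It equals $\varphi$ everywhere if $\varphi$ is constant on $B(a,2\sigma)$.

Directly from \eqref{potential}, we have $\|\cF_{a,\sigma}\varphi\|_\infty\le K\|\varphi\|_\infty$. On $B(a,2\sigma)$ we also have
\[
|\psi|+|\nabla A[\psi]|+\sigma^{-1}|A[\psi]|\le K\sigma\|\nabla\varphi\|_\infty,
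\]
so that $\|\nabla\cF_{a,\sigma}\varphi\|_\infty\le K\|\nabla\varphi\|_\infty$. By translation invariance, $\p_{a_l}\cF_{a,\sigma}\varphi=\cF_{a,\sigma}\p_l\varphi-\p_l\cF_{a,\sigma}\varphi$, which obeys the same bound.

Now let $\sigma_j=2\cdot5^{N-j}\eps$, $\varphi_0=\varphi$, $\varphi_j=\cF_{h_j,\sigma_j}\varphi_{j-1}$ and $\cS_h\varphi=\varphi_N$. Statement (ii) and the first part of (i) follow by composition. We claim that $\varphi_j=\varphi_{i-1}(h_i)$ on $B(h_i,\sigma_j)$ for all $j\ge i$, which gives the rest of (i). This is clear for $j=i$. Suppose that it holds for $j-1$, so that $\varphi_{j-1}$ is constant on $B(h_i,5\sigma_j)$. If $|h_j-h_i|\le3\sigma_j$, then $\varphi_j=\varphi_{j-1}$. Otherwise $B(h_j,2\sigma_j)$ does not meet $B(h_i,\sigma_j)$. In both cases the claim holds for $j$.
\end{proof}

For the rest of this section $d=3$. Lemma \ref{lemfew} makes the field constant on a whole ball around a cluster. This is too wasteful for many bodies, since long chains may form and break up quickly. Instead we let the field pass through a cluster, unless the cluster is dense enough to block a fair share of the straight lines through it. We proceed from large scales to small ones. The next lemma performs one step, and it is essential that the step increases the supremum norm only slightly.

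\begin{Lemma}\label{lemstep}
Given $C_0>0$, there are $r_0\in(0,1)$ and $K$ with the following property. Let $0<r\le r_0$, let $Z\subset\R^3$ be finite, and let $\varphi$ be a divergence-free field with finite $C^1$-norm. Assume that
\begin{equation}\label{sparse}
\#\big(Z\cap B(x,12)\big)\le C_0r^{-8/5}\qquad\mbox{whenever }\varphi(x)\ne0 .
\end{equation}
Then there is a bounded divergence-free field $\tilde\varphi$, depending linearly on $\varphi$, such that:
\begin{enumerate}
\item[(i)] $\tilde\varphi=0$ on $B(z,r)$ for every $z\in Z$;
\item[(ii)] $\|\tilde\varphi\|_\infty\le\|\varphi\|_\infty+Kr^{1/9}\|\varphi\|_{C^1}$;
\item[(iii)] $\tilde\varphi(x)$ is determined by the restrictions of $\varphi$ and $Z$ to $B(x,12)$. It equals $\varphi(x)$ if this ball contains no point of $Z$, or if $\varphi$ vanishes on it.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $\|\varphi\|_{C^1}=1$. We call the balls $B(z,r)$, $z\in Z$, the obstacles.

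\emph{Step 1. Crowded points.} For a small absolute constant $c_1\in(0,1]$, let
\[
X=\big\{x:\ \#(Z\cap B(x,\sigma))\ge c_1(\sigma/r)^{9/5}\mbox{ for some }\sigma\in[r,5]\big\}.
\]
This set is open and contains the obstacles. We say that $y$ is \emph{hidden} from $x$ if the segment $[x,y]$ meets an obstacle. Let $x\notin X$. An obstacle $B(z,r)$ can hide points of $B(x,4)$ only if $|x-z|<5$, and it hides at most a cone of solid angle $2\pi r^2/|x-z|^2$. Summing over dyadic shells, we find that the points of $B(x,4)$ hidden from $x$ have measure at most
\[
K\sum_{z\in Z,\ |x-z|<5}\frac{r^2}{|x-z|^2}\le Kc_1\sum_{l\ge0}2^{-2l}\,2^{9(l+1)/5}\le Kc_1 .
\]
We fix $c_1$ so that this measure is at most $1/4$.

For $a\in\mathbb Z^3$ let $Q_a$ be the unit cube centered at $a$. Call $a$ \emph{active} if $\varphi\not\equiv0$ on $B(a,1)$. In that case $B(a,8)$ contains at most $C_0r^{-8/5}$ points of $Z$. By Vitali's covering lemma, $X\cap B(a,3)$ is covered by balls $B(x_l,5\sigma_l)$, where the $B(x_l,\sigma_l)$ are disjoint subsets of $B(a,8)$ and contain at least $c_1(\sigma_l/r)^{9/5}$ points of $Z$. Thus $\sum_l\sigma_l^{9/5}\le Kr^{1/5}$, and
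\begin{equation}\label{shadow}
\sum_l\sigma_l^2\le\Big(\sum_l\sigma_l^{9/5}\Big)^{10/9}\le Kr^{2/9}.
\end{equation}
So the projection of $X\cap B(a,3)$ onto each coordinate plane has area at most $Kr^{2/9}$. We take $r_0$ so small that this area is at most $1/2$. Then $|Q_c\setminus X|\ge1/2$ for every cube $Q_c$ which meets $B(a,1)$ with $a$ active. For such $c$, let $\mu_c\le2$ be the uniform probability density on $Q_c\setminus X$.

\emph{Step 2. Removing the flow which meets $X$.} Let $(\eta_a)$ be a smooth nonnegative partition of unity, consisting of translates of one function, with $\eta_a$ supported in $B(a,1)$. Let $\Sigma_{a,j}$ be the union of the lines parallel to the basis vector $e_j$ which meet $X\cap B(a,1)$. Its indicator function does not depend on $x_j$. Hence
\[
\psi_a=\sum_{j=1}^3\mathbf 1_{\Sigma_{a,j}}\,\eta_a\varphi_j\,e_j\qquad\mbox{has divergence}\qquad f_a=\sum_{j=1}^3\mathbf 1_{\Sigma_{a,j}}\,\p_j(\eta_a\varphi_j),
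\]
and $\int f_a=0$. Both vanish unless $a$ is active. Each component of $\varphi-\sum_a\psi_a$ is the corresponding component of $\varphi$ times a number in $[0,1]$, so
\begin{equation}\label{nogrowth}
\Big|\varphi-\sum_a\psi_a\Big|\le|\varphi| .
\end{equation}
At a point of $X$ all the relevant indicator functions equal $1$. Therefore
\begin{equation}\label{onX}
\sum_a\psi_a=\varphi\quad\mbox{and}\quad\sum_af_a=\di\varphi=0\qquad\mbox{on }X .
\end{equation}

\emph{Step 3. Restoring the divergence.} For active $a$ let
\[
g_a=f_a\mathbf 1_{\R^3\setminus X}+\sum_c\Big(\int_{Q_c\cap X}f_a\Big)\mu_c ,
\]
where the sum is over the cubes which meet $B(a,1)$. Then $g_a$ vanishes outside $B(a,3)\setminus X$ and $\int g_a=0$. By \eqref{onX}, we have $\sum_ag_a=\sum_af_a$. By \eqref{shadow},
\begin{equation}\label{ga}
|g_a|\le K\Big(r^{2/9}+\sum_j\mathbf 1_{\Sigma_{a,j}}\Big),\qquad \|g_a\|_{L^1}\le Kr^{2/9}.
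\end{equation}

We solve $\di w_a=g_a$ by transport along segments, as in Bogovskii's formula \cite{Bo}, but using only segments which miss the obstacles. For $x,x'\in B(a,3)\setminus X$, the points $y\in Q_a$ which are hidden neither from $x$ nor from $x'$ have measure at least $1/2$, by Step 1. Let $\Gamma_{x,x'}$ be the average, over these $y$, of the unit tangent vector measure of the broken line $x\to y\to x'$. Then $\di\Gamma_{x,x'}=\delta_x-\delta_{x'}$. Consequently,
\[
w_a=\iint g_a(x)\,\mu_a(x')\,\Gamma_{x,x'}\dif x\dif x'
\]
satisfies $\di w_a=g_a$. It vanishes on the obstacles and outside $B(a,3)$.

In polar coordinates centered at $x$ one sees that the integral over $y\in Q_a$ of arclength on $[x,y]$ has a density bounded by $K|\cdot-x|^{-2}$. Hence $w_a$ is a function, and
\[
|w_a(q)|\le K\int\frac{|g_a(x)|}{|q-x|^2}\dif x+K\|g_a\|_{L^1}\int\frac{\mu_a(x')}{|q-x'|^2}\dif x' .
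\]
Let $P$ be the cross-section of the cylinder $\Sigma_{a,j}$, and let $\hat q$ be the projection of $q$ onto the plane of $P$. Integrating first in $x_j$, we get
\[
\int_{\Sigma_{a,j}}\frac{\mathrm dx}{|q-x|^2}=\pi\int_P\frac{\mathrm d\hat x}{|\hat q-\hat x|}\le K|P|^{1/2}\le Kr^{1/9}.
\]
Together with \eqref{ga}, this gives $\|w_a\|_\infty\le Kr^{1/9}$.

Finally, set $\tilde\varphi=\varphi+\sum_a(w_a-\psi_a)$, summing over active $a$. This field is divergence-free and linear in $\varphi$. Statement (i) follows from \eqref{onX}. Statement (ii) follows from \eqref{nogrowth} and the bound on $w_a$. The fields $\psi_a$ and $w_a$ vanish outside $B(a,3)$. They depend only on $Z\cap B(a,8)$ and on $\varphi$ in $B(a,1)$, and they vanish if either of these is trivial. This proves (iii).
\end{proof}

We now iterate Lemma \ref{lemstep}. To make the result a smooth function of the positions of the bodies, we choose the obstacles at random and take the expectation.

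\begin{Theorem}\label{thmany}
Let $d=3$, $N\ge1$ and $\ell=N\eps$. There is an operator $J$ of convolution with a smooth probability density supported in $B(0,K\ell)$, and there are linear operators $\cB_h$, $h\in(\R^3)^N$, with the following properties. Each $\cB_h$ maps bounded divergence-free fields to smooth, compactly supported, divergence-free fields, and depends smoothly on $h$. The field
\[
\cR_h\varphi=J\varphi+\cB_h\varphi
\]
vanishes on every ball $B(h_i,2\eps)$, and at distance greater than $K\ell$ from the support of $\varphi$. If $\|\varphi\|_\infty\le1$, then
\begin{equation}\label{Bsize}
\|\cB_h\varphi\|_\infty\le K,\qquad \|\cB_h\varphi\|\le K\ell^{3/2},\qquad \|\nabla\cB_h\varphi\|\le K\ell^{1/2},\qquad \|\nabla\cB_h\varphi\|_{L^{3/2}}\le K\ell,
\end{equation}
and, for every $\xi\in(\R^3)^N$,
\begin{equation}\label{Bmove}
\|\xi\cdot\nabla_h\cB_h\varphi\|_{L^{6/5}}\le KN^{5/6}\eps^{3/2}|\xi|_6 .
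\end{equation}
The constant $K$ is absolute.
\end{Theorem}

\begin{proof}
We assume throughout that $\|\varphi\|_\infty\le1$.

\emph{Step 1. Scales.} For a large absolute integer $k_0$, to be fixed in Step 3, define
\[
b_k=2^{k+k_0},\qquad R_0=\eps,\qquad R_{k+1}=b_kR_k,\qquad t_k=R_k/\eps,\qquad n_k=t_k^{8/5}.
\]
Since $t_k\ge2^{k(k-1)/2}$, we have
\begin{equation}\label{series}
\sum_{k\ge0}b_k^3\,t_k^{-\gamma}<\infty\qquad\mbox{for every }\gamma>0 .
\end{equation}
Let $k^*\ge1$ be the first index with $n_{k^*}>2N$. As $t_{k+1}=b_kt_k\le Kn_k$, we have $R_{k^*}\le K\ell$.

\emph{Step 2. Random obstacles.} Let $\theta:\R\to[0,1]$ be smooth, with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. For $0\le k\le k^*$ and $z\in R_k\mathbb Z^3$ put
\[
N_{k,z}(h)=\sum_{i=1}^N\chi^6\Big(\frac{h_i-z}{R_k}\Big),\qquad p_{k,z}(h)=\theta\big(N_{k,z}(h)/n_k\big).
\]
Choose random sets $Z_k\subset R_k\mathbb Z^3$ by including each $z$ with probability $p_{k,z}(h)$, all choices being independent. Let $\mathbb P_h$ be the law of the selection $\mathbf Z=(Z_k)_{0\le k\le k^*}$.

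If $p_{k,z}>0$, then $B(z,2R_k)$ contains more than $n_k/2$ of the centers $h_i$. Each center belongs to a bounded number of these balls, so
\begin{equation}\label{count}
\#\{z:\ p_{k,z}(h)>0\}\le KN/n_k .
\end{equation}
If $p_{k,z}<1$, then $B(z,R_k)$ contains fewer than $n_k$ centers. Also, the balls $B(z,R_k)$, $z\in R_k\mathbb Z^3$, cover $\R^3$. It follows that every selection of positive probability has the following properties.
\begin{enumerate}
\item[(a)] $Z_{k^*}$ is empty.
\item[(b)] Every center is within distance $\eps$ of $Z_0$.
\item[(c)] If $B(x,15R_{k+1})$ contains no point of $Z_{k+1}$, then $\#\big(Z_k\cap B(x,12R_{k+1})\big)\le Cb_k^{8/5}$, where $C$ is absolute and does not depend on $k_0$.
\end{enumerate}
To see (c), cover $B(x,13R_{k+1})$ by a bounded number of balls $B(z,R_{k+1})$ with $z\in R_{k+1}\mathbb Z^3\setminus Z_{k+1}$. Thus it contains at most a constant times $n_{k+1}$ centers. Now count as in \eqref{count}, and use $n_{k+1}/n_k=b_k^{8/5}$.

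\emph{Step 3. The field attached to a selection.} Let $J_k$ be the convolution with a standard mollifier supported in $B(0,15R_k)$. For a selection of positive probability we construct smooth divergence-free fields $\varphi_{k^*},\dots,\varphi_0$ such that
\begin{equation}\label{vanish}
\varphi_k=0\quad\mbox{on }B(z,15R_k)\mbox{ for all }z\in Z_k .
\end{equation}
By (a) we may take $\varphi_{k^*}=J_{k^*}\varphi$. Given $\varphi_{k+1}$, we apply Lemma \ref{lemstep} to it, with $R_{k+1}$ as the unit of length, $Z=Z_k$ and $r=30/b_k$. By \eqref{vanish} and (c), hypothesis \eqref{sparse} holds with $C_0=30^{8/5}C$. We fix $k_0$ so that $30/b_0\le r_0$. The resulting field $\tilde\varphi_{k+1}$ vanishes on $B(z,30R_k)$ for $z\in Z_k$. Hence $\varphi_k=J_k\tilde\varphi_{k+1}$ satisfies \eqref{vanish}.

We write $\varphi^{\mathbf Z}=\varphi_0$. This field depends only on $\mathbf Z$ and, linearly, on $\varphi$. By (b) it vanishes on every ball $B(h_i,2\eps)$.

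Let $M_{k^*}=1$ and $M_k=\|\tilde\varphi_{k+1}\|_\infty$ for $k<k^*$. Then $\|\varphi_k\|_\infty\le M_k$ and $R_k\|\nabla\varphi_k\|_\infty\le KM_k$. Lemma \ref{lemstep}(ii) gives $M_k\le(1+Kb_k^{-1/9})M_{k+1}$. The product of these factors converges, so
\begin{equation}\label{sup}
M_k\le K\qquad\mbox{for all }k .
\end{equation}
By Lemma \ref{lemstep}(iii), the value $\varphi_k(x)$ is determined by $\varphi_{k+1}$ and $Z_k$ in $B(x,13R_{k+1})$, and it is zero if $\varphi_{k+1}$ vanishes there. In particular, $\varphi^{\mathbf Z}$ is supported within distance $K\ell$ of the support of $\varphi$.

\emph{Step 4. Size of the corrector.} Put $J=J_0J_1\cdots J_{k^*}$ and $d_k=\tilde\varphi_{k+1}-\varphi_{k+1}$. Then
\[
\varphi^{\mathbf Z}-J\varphi=\sum_{k<k^*}J_0\cdots J_kd_k .
\]
The field $d_k$ is bounded by $K$ and is supported within distance $12R_{k+1}$ of $Z_k$. By \eqref{count},
\[
\|J_0\cdots J_kd_k\|_{L^q}+R_k\|\nabla J_0\cdots J_kd_k\|_{L^q}\le K\big(Nb_k^3R_k^3/n_k\big)^{1/q}.
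\]
For $q=2$ the gradient is therefore bounded by $K\ell^{1/2}b_k^{3/2}t_k^{-3/10}$, and the field itself by $K\ell$ times this quantity. For $q=3/2$ the gradient is bounded by $K\eps N^{2/3}b_k^2t_k^{-1/15}$. We sum over $k$ using \eqref{series}. Together with \eqref{sup}, this shows that $\varphi^{\mathbf Z}-J\varphi$ satisfies the four bounds in \eqref{Bsize}. The same is then true of
\[
\cB_h\varphi:=\sum_{\mathbf Z}\mathbb P_h(\mathbf Z)\,\big(\varphi^{\mathbf Z}-J\varphi\big).
\]
Here we set $\varphi^{\mathbf Z}=J\varphi$ for the selections which have probability zero for every $h$. Locally in $h$, this is a finite sum of fixed linear operators with smooth coefficients. The field $\cR_h\varphi$ is the expectation of $\varphi^{\mathbf Z}$, so it vanishes where required.

\emph{Step 5. Dependence on the positions.} The expectation is an affine function of each $p_{k,z}$. Write $\dot p_{k,z}=\xi\cdot\nabla_hp_{k,z}$. As in Russo's formula in percolation theory \cite{Ru},
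\begin{equation}\label{russo}
\xi\cdot\nabla_h\cB_h\varphi=\sum_{k<k^*}\sum_z\dot p_{k,z}\;\mathbb E_h\big[\varphi^{\mathbf Z^+}-\varphi^{\mathbf Z^-}\big],
\end{equation}
where $\mathbf Z^+$ and $\mathbf Z^-$ are obtained from $\mathbf Z$ by adding $z$ to $Z_k$ and by removing it.

Suppose that $\dot p_{k,z}\ne0$. Then $0<p_{k,z}<1$, so $\mathbf Z^+$ and $\mathbf Z^-$ have positive probability whenever $\mathbf Z$ does. By Step 3, the difference $\varphi^{\mathbf Z^+}-\varphi^{\mathbf Z^-}$ is bounded by $K$. It vanishes outside $B(z,26R_{k+1})$, because $13(R_{k+1}+R_k+\dots+R_1)<26R_{k+1}$. Furthermore $N_{k,z}<n_k$, and H\"older's inequality gives
\[
|\dot p_{k,z}|\le\frac{K}{n_kR_k}\sum_i\chi^5\Big(\frac{h_i-z}{R_k}\Big)|\xi_i|\le\frac{K}{n_kR_k}\,N_{k,z}^{5/6}\,|\xi|_6\le\frac{K|\xi|_6}{n_k^{1/6}R_k}.
\]
For fixed $k$, consider the sum of the indicator functions of the balls $B(z,26R_{k+1})$ with $\dot p_{k,z}\ne0$. It is at most $Kb_k^3$ and, by \eqref{count}, its integral is at most $KNb_k^3R_k^3/n_k$. Its $L^{6/5}$-norm is thus at most $Kb_k^3(NR_k^3/n_k)^{5/6}$. Inserting these bounds in \eqref{russo}, we obtain
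\[
\|\xi\cdot\nabla_h\cB_h\varphi\|_{L^{6/5}}\le KN^{5/6}|\xi|_6\sum_k\frac{b_k^3R_k^{3/2}}{n_k}=KN^{5/6}\eps^{3/2}|\xi|_6\sum_kb_k^3\,t_k^{-1/10}.
\]
By \eqref{series}, this is \eqref{Bmove}.
\end{proof}

\begin{Remark}
The exponent $8/5$ lies in a window which is imposed by the proof. It exceeds $3/2$ so that the last series converges. It is less than $2$ so that most lines through a cluster which has not been selected remain free.
\end{Remark}

\section{Convergence as $\eps\to0$}

We begin with fixed viscosity. By a weak solution of \eqref{ns} we mean a field $\bar u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ such that, for every divergence-free $\varphi\in C_c^\infty(\Omega)$ and almost every $t$,
\begin{equation}\label{weakns}
\int\bar u(t)\cdot\varphi\dif x=\int u_0\cdot\varphi\dif x+\int_0^t\!\!\int(\bar u\otimes\bar u-\nu\nabla\bar u):\nabla\varphi\dif x\dif s .
\end{equation}

\begin{Theorem}\label{thNS}
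Let $d=3$, and fix $\nu>0$ and $T>0$. For each $\eps$ let $u^\eps$ be a weak solution of \eqref{fsi} with $N=N(\eps)$ bodies satisfying \eqref{bodies}. Assume that, as $\eps\to0$,
\[
N\eps\to0,\qquad \int\rho_0|u_0^\eps|^2\dif x=\mathcal O(1),\qquad u_0^\eps\rightharpoonup u_0\mbox{ in }L^2(\Omega).
\]
Then every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges to a weak solution $\bar u$ of \eqref{ns}. The convergence is weak in $L^2(0,T;V)$ and strong in $L^2((0,T)\times B)$ for every ball $B$. If, in addition, $\int\rho_0|u_0^\eps|^2\dif x\to\|u_0\|^2$, then for almost every $t$
\begin{equation}\label{leray}
\frac12\|\bar u(t)\|^2+\nu\int_0^t\|\nabla\bar u\|^2\dif s\le\frac12\|u_0\|^2 .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{energy} and $\rho\ge\kappa$, the family $u^\eps$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. We pass to a subsequence which converges weakly-$*$ in this space to some $\bar u$.

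Fix a divergence-free $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|_\infty\le1$, and put $U(t)=\cR_{h(t)}\varphi$. Since $\ell=N\eps\to0$, this field satisfies the hypotheses of Lemma \ref{lemtest} for small $\eps$. It vanishes near the bodies, so $\rho$ may be replaced by $1$ in \eqref{tested}. By \eqref{Bsize},
\[
\sup_{t\in[0,T]}\|U(t)-\varphi\|_{H^1}\to0 .
\]
By \eqref{Bmove} and \eqref{speed},
\begin{equation}\label{dt}
\int_0^T\Big|\int u^\eps\cdot\p_tU\dif x\Big|\dif t\le KN^{5/6}\eps^{3/2}\int_0^T\|u^\eps\|_{L^6}|h'|_6\dif t\le KN^{5/6}\eps\int_0^T\|\nabla u^\eps\|^2\dif t\to0 .
\end{equation}
Since $u^\eps\otimes u^\eps$ is bounded in $L^1(0,T;L^2)$, identity \eqref{tested} becomes
\begin{equation}\label{almost}
\int u^\eps(t)\cdot\varphi\dif x=\int u_0^\eps\cdot\varphi\dif x+\int_0^t\!\!\int(u^\eps\otimes u^\eps-\nu\nabla u^\eps):\nabla\varphi\dif x\dif s+o(1),
\end{equation}
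where $o(1)$ tends to zero in $L^\infty(0,T)$.

Apart from $o(1)$, the right-hand side of \eqref{almost} is bounded in $C^{1/2}([0,T])$. By the Arzel\`a--Ascoli theorem,
\[
\int(u^\eps-\bar u)\cdot\varphi\dif x\to0\qquad\mbox{in }L^\infty(0,T).
\]
This extends to all $\varphi\in H$ by density, and then to all $\varphi\in L^2$, because $u^\eps(t)-\bar u(t)\in H$. Let $j_\sigma$ be a mollifier of width $\sigma$. By dominated convergence, $j_\sigma*(u^\eps-\bar u)\to0$ in $L^2((0,T)\times B)$. Since $\|f-j_\sigma*f\|\le\sigma\|\nabla f\|$ and $\sigma$ is arbitrary, $u^\eps\to\bar u$ in $L^2((0,T)\times B)$.

We can now pass to the limit in \eqref{almost}, which gives \eqref{weakns}. For \eqref{leray}, discard the kinetic energy of the bodies on the left of \eqref{energy}. The bodies have total volume at most $KN\eps^3\to0$, so $u^\eps$ restricted to the fluid has the same limit $\bar u$. The inequality follows by lower semicontinuity.
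\end{proof}

\begin{Remark}
In this proof the lower bound on the volumes enters only through \eqref{speed}. If we assume only $|S_i|\ge\kappa\eps^4$, the factor $N^{5/6}\eps$ in \eqref{dt} becomes $(N\eps)^{5/6}$. So Theorem \ref{thNS} also covers such thin or unequal bodies.
\end{Remark}

We turn to the inviscid limit in $\Omega=\R^d$. For a divergence-free $u_0\in H^3(\R^d)$, the Euler equations have a unique solution
\begin{equation}\label{eulerclass}
\bar u\in C([0,T];H^3)\cap C^1([0,T];H^2),
\end{equation}
for some $T>0$ if $d=3$ and for every $T$ if $d=2$; see \cite{MB}. In particular $\bar u$, $\nabla\bar u$, $\p_t\bar u$ and $\nabla\bar p$ are bounded and continuous. We denote the total mass of the bodies and the initial error by
\[
M=\sum_im_i,\qquad \delta_0=\|u_0^\eps-u_0\|^2+\sum_i\varrho_i\int_{S_i(0)}|u_0^\eps|^2\dif x .
\]

\begin{Theorem}\label{thEuler}
Let $\Omega=\R^d$ and let $\bar u$ be a solution of the Euler equations in the class \eqref{eulerclass}. Let $0<\nu\le1$, and let $u$ be a weak solution of \eqref{fsi} with bodies satisfying \eqref{bodies}. Put
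\[
\mathcal E=\|u-\bar u\|^2_{L^\infty(0,T;L^2)}+\nu\int_0^T\|\nabla u\|^2\dif t .
\]
\begin{enumerate}
\item[(a)] For $d=2,3$ we have $\mathcal E\le K(\delta_0+M+\nu)$, where $K$ depends only on $\bar u$, $T$, $\kappa$ and $N$.
\item[(b)] For $d=3$ there are $c>0$ and $K$, depending only on $\bar u$, $T$ and $\kappa$, such that $N\eps\le c\nu$ implies $\mathcal E\le K(\delta_0+\nu)$.
\end{enumerate}
\end{Theorem}

For a fixed number of bodies of density $\eps^{-a}$ with $0\le a<d$, we have $M\to0$. Part (a) then gives convergence to $\bar u$ whenever $\delta_0$, $\eps$ and $\nu$ tend to zero, at any relative rates.

\begin{proof}[Proof of (a)]
In this part $K$ may depend on $N$. Number the bodies so that $m_1\ge m_2\ge\dots\ge m_N$, and note that $m_N\ge\kappa^2\eps^d$. We apply Lemma \ref{lemtest} with $U(t)=\cS_{h(t)}\bar u(t)$. By Lemma \ref{lemfew}, the fields $U$, $\nabla U$ and $\nabla_hU$ are bounded by $K$, and $U=\bar u$ outside the set $O_h$, whose measure is at most $K\eps^d$. Hence
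\begin{equation}\label{Ua}
\|U-\bar u\|^2+\int_{O_h}\rho\dif x\le KM,\qquad \|\nabla U\|\le K,\qquad E(0)\le K(\delta_0+M).
\end{equation}
Let $\xi_j=h_j'-U(t,h_j)$. This is the mean of $W$ over $S_j$, so
\begin{equation}\label{slip}
m_j|\xi_j|^2\le2E .
\end{equation}
Using the Euler equations, we write
\[
\p_tU+u\cdot\nabla U=-\nabla\bar p+W\cdot\nabla U+F+\sum_j\xi_j\cdot\nabla_{h_j}U,
\]
where
\[
F=(\cS_h\p_t\bar u-\p_t\bar u)+(U\cdot\nabla U-\bar u\cdot\nabla\bar u)+\sum_jU(t,h_j)\cdot\nabla_{h_j}U
\]
is bounded by $K$ and vanishes outside $O_h$.

We estimate the contributions of these terms to \eqref{rel}. Since $W$ is divergence-free, $\int\rho W\cdot\nabla\bar p=\int(\rho-1)W\cdot\nabla\bar p$. The function $\rho-1$ vanishes outside the bodies, and $|\rho-1|\le\rho/\kappa$. Therefore, by \eqref{Ua},
\[
\Big|\int\rho W\cdot(F-\nabla\bar p)\dif x\Big|\le K\int_{O_h}\rho|W|\dif x\le K(E+M),\qquad \Big|\int\rho W\cdot(W\cdot\nabla U)\dif x\Big|\le KE .
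\]
It remains to treat the motion of the corrector. By Lemma \ref{lemfew}(i), the field $\nabla_{h_j}U$ vanishes outside $O_h$ and on the bodies $S_i$ with $i<j$. Because of the way the bodies are numbered,
\[
\int\rho|\nabla_{h_j}U|^2\dif x\le K\Big(\eps^d+\sum_{i\ge j}m_i\Big)\le Km_j .
\]
With \eqref{slip}, this gives
\[
\Big|\int\rho W\cdot(\xi_j\cdot\nabla_{h_j}U)\dif x\Big|\le KE^{1/2}m_j^{1/2}|\xi_j|\le KE .
\]
The dissipation has not been used in any of these bounds. Inserting them in \eqref{rel}, we find
\[
E(t)+\frac\nu2\int_0^t\|\nabla W\|^2\dif s\le K(\delta_0+M+\nu)+K\int_0^tE\dif s .
\]
Gronwall's lemma, \eqref{Ua} and $\kappa\|W\|^2\le2E$ complete the proof.
\end{proof}

\begin{proof}[Proof of (b)]
Now $K$ is independent of $N$, and we may assume $\ell=N\eps\le1$. We take $U=J\bar u+u_b$, where $u_b(t)=\cB_{h(t)}\bar u(t)$. By Theorem \ref{thmany},
\begin{equation}\label{Ub}
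\|U-\bar u\|\le K\ell,\qquad \|U\|_\infty+\|\nabla U\|\le K,\qquad E(0)\le K(\delta_0+\ell^2).
\end{equation}
As $U$ vanishes near the bodies, we may replace $\rho$ by $1$ in the last term of \eqref{rel}. We write
\[
\p_tU+u\cdot\nabla U=-\nabla\bar p+F+W\cdot\nabla J\bar u+W\cdot\nabla u_b+U\cdot\nabla u_b+h'\cdot\nabla_h\cB_h\bar u,
\]
where
\[
F=(\cR_h\p_t\bar u-\p_t\bar u)+(U-\bar u)\cdot\nabla J\bar u+\bar u\cdot\nabla(J\bar u-\bar u),\qquad \|F\|\le K\ell .
\]
Multiply by $W$ and integrate. The pressure drops out, and the next two terms contribute at most $K(E+\ell^2)$. For the last three we use \eqref{Bsize}, \eqref{Bmove}, \eqref{speed} and Sobolev's inequality:
\begin{align*}
\Big|\int W\cdot(W\cdot\nabla u_b)\dif x\Big|&\le\|\nabla u_b\|_{L^{3/2}}\|W\|_{L^6}^2\le K\ell\|\nabla W\|^2,\\
\Big|\int W\cdot(U\cdot\nabla u_b)\dif x\Big|&=\Big|\int u_b\cdot(U\cdot\nabla W)\dif x\Big|\le K\ell^{3/2}\|\nabla W\|,\\
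\Big|\int W\cdot(h'\cdot\nabla_h\cB_h\bar u)\dif x\Big|&\le K\ell\|\nabla W\|\,\|\nabla u\|\le K\ell\|\nabla W\|\big(\|\nabla W\|+1\big).
\end{align*}
Thus \eqref{rel} yields
\[
E(t)+\Big(\frac\nu2-K\ell\Big)\int_0^t\|\nabla W\|^2\dif s\le K(\delta_0+\ell+\nu)+K\int_0^tE\dif s .
\]
We choose $c\le1$ so that $\ell\le c\nu$ implies $K\ell\le\nu/4$, and conclude by Gronwall's lemma and \eqref{Ub}.
\end{proof}

\section{Comments and conclusions}

The theorems of section 4 require initial velocities which are rigid on the bodies and approximate $u_0$. The correctors provide such velocities, wherever the bodies are initially placed.

\begin{Proposition}
Let $d=3$, $N\eps\to0$ and $u_0\in H$. Then there are $u_0^\eps\in H$, vanishing on the bodies, such that $u_0^\eps\to u_0$ in $L^2$. If instead $\Omega=\R^d$, $N$ is fixed and $u_0\in H\cap H^3$, then there are $u_0^\eps\in H$, constant on each body, such that $\delta_0\le KM$, with $K$ depending on $N$ and $u_0$.
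\end{Proposition}

\begin{proof}
In the first case take $u_0^\eps=\cR_{h(0)}u_0$ if $u_0\in C_c^\infty(\Omega)$, and use a diagonal argument for general $u_0$. In the second case take $u_0^\eps=\cS_{h(0)}u_0$ and argue as for \eqref{Ua}.
\end{proof}

Next we show that \eqref{sharp} cannot be weakened. The mechanism is the Brinkman effect of \cite{Al,BFRZ}. We do not need to identify the limit, so a short direct proof is possible.

Let $\Omega$ be a smooth bounded domain containing $[0,1]^3$, and let $u_0\in C_c^\infty((0,1)^3)$ be divergence-free and not zero. For small $T$, system \eqref{ns} has a solution $\bar u\in C([0,T];H^2)$. It satisfies \eqref{leray} with equality, and it is the only weak solution which satisfies \eqref{leray}; see \cite{Te}.

\begin{Proposition}
For every $\lambda>0$ there is a sequence of weak solutions $u^\eps$ of \eqref{fsi} with $N\eps=\lambda$, satisfying all the other hypotheses of Theorem \ref{thNS}, such that no subsequence converges in $L^2((0,T)\times\Omega)$ to a weak solution of \eqref{ns}.
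\end{Proposition}

\begin{proof}
Divide $[0,1]^3$ into $N=n^3$ equal cubes $C_i$, and let $\eps=\lambda/N$, with $n\to\infty$. At the center of $C_i$ place a ball $S_i(0)$ of diameter $\eps$ and mass $\eps^{-3}$. Let $A_i$ be the potential \eqref{potential} of $u_0$ centered at $h_i(0)$, and set
\[
u_0^\eps=u_0-\sum_i\di\Big(\chi\Big(\frac{x-h_i(0)}\eps\Big)A_i\Big).
\]
For large $n$ this field vanishes on the balls and is uniformly bounded. It equals $u_0$ outside a set of measure $KN\eps^3$, so $u_0^\eps\to u_0$ in $L^2$. Let $u^\eps$ be a weak solution given by \cite{Fe}. By \eqref{energy}, $\sum_i|h_i'|^2\le K\eps^3$, and each ball stays in its cube up to time $T$.

Suppose that a subsequence converges to a weak solution of \eqref{ns}. The limit inherits \eqref{leray} from \eqref{energy}, so it is $\bar u$. Along a further subsequence, there is $\tau>0$ at which \eqref{energy} holds and $u^\eps(\tau)\to\bar u(\tau)$ in $L^2$. Comparing \eqref{energy} with the energy equality for $\bar u$, we get
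\[
\limsup_{\eps\to0}\int_0^\tau\|\nabla u^\eps\|^2\dif t\le\int_0^\tau\|\nabla\bar u\|^2\dif t .
\]
Hence $g=u^\eps-\bar u\to0$ strongly in $L^2(0,\tau;H^1)$.

Let $g_i$ be the mean of $g$ over $S_i(t)$. The Sobolev--Poincar\'e inequality in $C_i$ gives
\[
\eps|g_i|^2\le K\|\nabla g\|^2_{L^2(C_i)}+2\lambda\|g\|^2_{L^2(C_i)},
\]
so $\int_0^\tau\sum_i\eps|g_i|^2\dif t\to0$. On the other hand, $g_i$ is $h_i'$ minus the mean of the continuous field $\bar u$ over $S_i(t)$. The same expression therefore converges to $\lambda\int_0^\tau\!\int_{[0,1]^3}|\bar u|^2\dif x\dif t$, which is positive. This is a contradiction.
\end{proof}

Several questions remain. The example above uses very heavy bodies, and for bodies of bounded density the threshold may lie beyond $N\sim1/\eps$. Theorem \ref{thNS} is three-dimensional. In the plane a chain of bodies blocks the flow, and Lemma \ref{lemstep} would have to be replaced. The constant in Theorem \ref{thEuler}(a) grows rapidly with $N$, and we do not know whether the Euler limit holds for polynomially many bodies with no lower bound on $\nu$. Finally, the proof of Theorem \ref{thEuler}(a) depends on the bodies being free to follow the flow. It says nothing about a small obstacle held fixed when $\nu\ll\eps$, the case left open in \cite{ILN}.

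\end{document}
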